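\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qv}{Q^\vee}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\rp}{\mathcal{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Tits}{\mathcal{T}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}

\title[Periodic $R$-polynomials of Kac--Moody type]{Combinatorial formulas for periodic $R$-polynomials of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

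\begin{document}

\begin{abstract}
Naito and Watanabe expressed Lusztig's periodic $R$-polynomials of a finite root system as sums over label-increasing paths. We extend these polynomials to every generalized Cartan matrix and prove a cancellation-free path formula for them. We determine the intervals on which the Naito--Watanabe formula survives; it fails somewhere whenever the Weyl group is infinite. In affine type we repair it by adding edges labeled by the null root. This also gives a cancellation-free formula for a bar involution, and hence periodic Kazhdan--Lusztig polynomials, in the double affine setting. In indefinite type we obtain an involution as well, but not such a formula for it.
\end{abstract}

\maketitle

\section{Introduction}
The Kazhdan--Lusztig polynomials of a Coxeter group $W$ are computed in \cite{KL} from the $R$-polynomials, which are the coefficients of the bar involution of the Hecke algebra. Dyer \cite{D2} proved that, for every Coxeter group and every reflection order,
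\begin{equation}\label{dyer}
R_{y,w}(q)=\sum_{\Delta}q^{\frac12(\ell(y,w)-|\Delta|)}(q-1)^{|\Delta|}.
\end{equation}
Here $\Delta$ runs over the label-increasing paths from $y$ to $w$ in the Bruhat graph, $|\Delta|$ is the number of edges, and $\ell(y,w)=\ell(w)-\ell(y)$.

For a finite Weyl group $W$, Lusztig \cite{L} constructed another bar involution, on a completed module with basis $\Waf=W\ltimes\Qv$. Its coefficients are the periodic $R$-polynomials $\rp_{y,w}(q)$. They determine the periodic Kazhdan--Lusztig polynomials, which occur in modular representation theory. The periodic analogue of \eqref{dyer} is as follows; the notation is recalled in Definition \ref{NWpaths}.

\begin{theo}[Naito--Watanabe {\cite[\S2.4]{NW}}]\label{NWthm}
Let $W$ be finite, and let $\prec$ be a reflection order. For $y,w\in\Waf$,
\begin{equation}\label{NW}
\rp_{y,w}(q)=\sum_{\Delta\in P^\prec(y,w)}q^{\deg\Delta}(q-1)^{|\Delta|}.
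\end{equation}
\end{theo}

Unlike Dyer's theorem, this one requires $W$ to be finite. Our aim is to remove that hypothesis. Lusztig's definition uses the longest element and the affine simple reflection, neither of which exists for infinite $W$. We use instead the contravariant form on the affine Hecke algebra of a Kac--Moody root system (Definition \ref{defR}). In finite type this gives Lusztig's polynomials. We prove the following.

\begin{theo}\label{intro}
Let $W$ be the Weyl group of an arbitrary generalized Cartan matrix.
\begin{enumerate}
\item For all $y,w\in\Waf$, the polynomial $\rp_{y,w}(q)$ is a sum of terms $q^{\deg\Delta}(q-1)^{|\Delta|}$ over label-increasing paths, for an explicit order on affine roots attached to $w$ (Theorem \ref{A}).
\item Formula \eqref{NW} holds on all subintervals of $[y,w]$, for all convex orders, if and only if $[y,w]$ is tame (Definition \ref{tame}). All intervals are tame if and only if $W$ is finite (Theorem \ref{B}).
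\item If $W$ is infinite, no rescaling of $\rp$ defines an involution. There is, however, an explicit modification of $\rp$ on the non-tame intervals that does (Theorem \ref{C}).
\item In affine type, \eqref{NW} extends to all intervals after adding edges labeled by the null root. One choice of weights for these edges gives $\rp$. Another gives a cancellation-free formula for an involution (Theorem \ref{D}).
\end{enumerate}
\end{theo}

Theorem \ref{NWthm} is the finite case of part (2), and we obtain a new proof of it (Remark \ref{finite}). We have not found a cancellation-free formula for an involution in indefinite type. We also make no claim that the involutions in (3) and (4) are unique, or that their Kazhdan--Lusztig polynomials have nonnegative coefficients.

Let us describe the closest earlier work. Schremmer \cite{S1,S2} used the paths of \cite{NW} to describe intersections of semi-infinite orbits and Hecke structure constants. He and Yu \cite{HY} gave a formula for tilted $R$-polynomials by paths of minimal weight. These results concern finite $W$. For infinite $W$, Muthiah \cite{M} and H\'ebert--Philippe \cite{HP} defined non-periodic $R$-polynomials on the Tits cone by folding line segments, following \cite{GR}. Davis, Losev and Morton-Ferguson \cite{DLM} constructed bar operations on completions and localizations of the affine Hecke algebra. They showed that their level-zero operation is not an involution, and they report a possibly related failure in Philippe's thesis. Our involutions act on a module, and are only required to be semilinear over the Hecke algebra of $W$. We do not compare them with those operations.

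Several ideas are borrowed. Writing path sums as products of Yang--Baxter operators comes from \cite{BFP,LP}, and the use of straight lines from \cite{GR,LP,M}. Lemma \ref{inter} is an operator form of the bijections in \cite[\S3]{NW}. The expansion of intertwiners in \S\ref{hecke} is that of the Yang--Baxter basis \cite{LLT}. Condition (P2) below is a matrix version of the characterization of Macdonald's correction factor in \cite{MPW}.

Section 2 contains the definitions and the precise statements. In Section 3 we attach a product of operators to a piecewise linear route, and study how it changes when the route moves. Section 4 proves Theorem \ref{A}, and Section 5 proves Theorems \ref{B} and \ref{C}. Section 6 treats affine type.

\section{Setting and the main results}

\subsection{Root systems and affine Weyl groups}
Fix a generalized Cartan matrix, not necessarily symmetrizable, and let $V$ be the real form of its Cartan subalgebra \cite{Kac}. We write $(W,S)$ for the Weyl group, $\alpha_s$ for the simple roots, and $\Phi_+$ for the positive real roots. Let $\Qv\supset\Qv_+$ be the coroot lattice and its positive cone, and let $\hgt$ be the height on $\Qv$. We call $\mu$ \emph{antidominant} if $\alpha_s(\mu)\le0$ for all $s$. Let $C$ be the open dominant chamber and $\Tits$ the interior of the Tits cone. The cone $\Tits$ is convex and $W$-stable, and all but finitely many positive roots are positive at any given point of it.

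The group $\Waf=W\ltimes\Qv$ acts on $V$, with $t_\mu$ the translation by $\mu$. Write $x=\cl(x)t_{\wt(x)}$, and put $o_x=x^{-1}(0)=-\wt(x)$. A \emph{label} is an affine function $a=\beta+n$ on $V$, with $\beta\in\Phi_+$ and $n\in\Z$. We put $\dot a=\beta$. The zero set of $a$ is its \emph{wall}, and its reflection is $s_a=s_\beta t_{n\beta^\vee}$. With $m=a(o_x)$,
\begin{equation}\label{refl}
xa=\cl(x)\beta+m,\qquad xs_a=\cl(x)s_\beta\,t_{\wt(x)+m\beta^\vee}.
\end{equation}

A total order $\prec$ on $\Phi_+$ is \emph{convex} if, whenever $\beta_1\prec\dots\prec\beta_k$ and $0\le j\le k$, there is a point of $V$ at which $\beta_1,\dots,\beta_j$ are negative and $\beta_{j+1},\dots,\beta_k$ are positive. Every reflection order of a finite root system is convex. So is the order by the ratios $\beta(p)/\beta(\lambda)$, for generic $p\in V$ and $\lambda\in C$. We write $\succ$ for the opposite order.

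\subsection{The semi-infinite Bruhat order}\label{order}
Call $a$ an \emph{ascent} of $x$ if, in \eqref{refl}, either $m>0$, or $m=0$ and $\cl(x)\beta\in\Phi_+$. In that case draw an edge $x\xrightarrow{a}xs_a$. Otherwise $a$ is a \emph{descent} of $x$, and $xs_a\xrightarrow{a}x$.

Put $\ell(x)=\ell(\cl(x))+2\hgt(\wt(x))$. Induction on height gives $\ell(s_\beta)\le2\hgt(\beta^\vee)-1$, so $\ell$ increases along each edge, by an odd number. The edges generate the semi-infinite Bruhat order, which we denote by $\le$. If $y\le x\le w$, then $\wt(x)-\wt(y)$ and $\wt(w)-\wt(x)$ lie in $\Qv_+$, and $\ell(\cl(x))$ is bounded. Hence all intervals are finite.

A \emph{flat} is a nonempty intersection $Z$ of two distinct walls. Let $L_Z$ be the set of labels vanishing on $Z$. Their reflections generate a dihedral group $W_Z$, for which $L_Z$ is a positive system with two simple roots $a_1,a_2$ (see \cite{MP,D1}). The set $L_Z$ spans a plane, and so has two opposite angular orders. If it is infinite, it is the disjoint union of two \emph{halves},
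\[
L^1=\{a_1,\ s_{a_1}a_2,\ s_{a_1}s_{a_2}a_1,\dots\},\qquad
L^2=\{a_2,\ s_{a_2}a_1,\ s_{a_2}s_{a_1}a_2,\dots\}.
\]
The ascents of $x$ in $L_Z$ are closed under positive linear combinations, and so are the descents. They are therefore complementary segments of the angular order. This leaves three possibilities for a coset $xW_Z$.
\begin{enumerate}
\item[(a)] Each element has finitely many descents in $L_Z$. The graph on the coset is the Bruhat graph of $W_Z$.
\item[(b)] Each element has finitely many ascents in $L_Z$. The graph is the reversed Bruhat graph.
\item[(c)] The descents of each element form a half. The coset is a sequence $(x_i)_{i\in\Z}$, with $x_i\to x_j$ exactly when $j-i$ is odd and positive. The edges $x_i\to x_{i+1}$ are labeled alternately by $a_1$ and $a_2$.
\end{enumerate}

\begin{defi}\label{tame}
A coset of kind (c) is \emph{exceptional}. An interval is \emph{tame} if it does not contain two elements $x_i,x_{i+2}$ of an exceptional coset.
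\end{defi}

\begin{defi}[\cite{NW}]\label{NWpaths}
Let $\beta\in\Phi_+$. A \emph{translation edge} of type $\beta$ goes from $x$ to $x'=xt_{m\beta^\vee}$ with $m\ge1$, and has $d=\frac12\ell(x,x')+m$. A \emph{reflection edge} of type $\beta$ is an edge $x\xrightarrow{a}x'$ with $\dot a=\beta$. It has $d=\frac12(\ell(x,x')\pm1)+a(o_x)$, with the plus sign if and only if $\cl(x)\beta\in\Phi_+$. Let $P^\prec(y,w)$ be the set of paths from $y$ to $w$ whose edges have strictly increasing types. The degree of such a path is the sum of $d-1$ over its edges.
\end{defi}

\subsection{Periodic $R$-polynomials}
Let $q=v^2$ and $\xi=v-v^{-1}$, and let the bar denote $v\mapsto v^{-1}$. We use matrices over $\Z[v^{\pm1}]$ indexed by $\Waf$, and write $M[w]=\sum_yM(y,w)[y]$. We call $M$ \emph{triangular} if $M(y,w)=0$ unless $y\le w$. Triangular matrices form a ring. Infinite ordered products in it are taken interval by interval.

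Define $\varrho_a[x]=[xs_a]$ and $z^\mu[x]=[xt_{-\mu}]$, and abbreviate $z^\beta=z^{\beta^\vee}$. Let $D_a[x]=[xs_a]$ if $a$ is a descent of $x$, and $D_a[x]=0$ otherwise. Put
\[
R_a=1+\xi D_a,\qquad J_\beta=\sum_{n\in\Z}D_{\beta+n}.
\]
Then $R_a^{-1}=1-\xi D_a$. The matrix $J_\beta$ is \emph{translation invariant}, that is, it commutes with all $z^\mu$. For $u<us_\beta$ in $W$,
\begin{equation}\label{J}
J_\beta[us_\beta]=\frac1{1-z^\beta}[u],\qquad J_\beta[u]=\frac{z^\beta}{1-z^\beta}[us_\beta].
\end{equation}
Since $D_{\beta+n}D_{\beta+n'}=0$ for $n\ge n'$, we have
\begin{equation}\label{parallel}
\cdots R_{\beta-1}R_\beta R_{\beta+1}\cdots=(1-\xi J_\beta)^{-1}.
\end{equation}
Introduce the series
\[
\kappa(Y)=\frac{1-qY}{1-Y},\qquad \bar\kappa(Y)=\frac{1-q^{-1}Y}{1-Y},\qquad
\phi(Y)=\kappa(Y)\bar\kappa(Y)=1-\frac{\xi^2Y}{(1-Y)^2}.
\]
By \eqref{J}, $1-\xi^2J_\beta^2=\phi(z^\beta)$. Hence
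\begin{equation}\label{Theta}
\Theta_\beta:=\kappa(z^\beta)^{-1}(1+\xi J_\beta)=\bar\kappa(z^\beta)(1-\xi J_\beta)^{-1},
\qquad \overline{\Theta}_\beta\Theta_\beta=1.
\end{equation}
For $y\neq w$, the entry $v^{\ell(y,w)}\Theta_\beta(y,w)$ equals $q^{d-1}(q-1)$ if there is an edge of type $\beta$ from $y$ to $w$, and is zero otherwise. So the right-hand side of \eqref{NW} is $v^{\ell(y,w)}$ times the $(y,w)$-entry of
\begin{equation}\label{NWop}
\prod^{\prec}_{\beta\in\Phi_+}\Theta_\beta=\tr\prod^{\prec}_{\beta\in\Phi_+}(1-\xi J_\beta)^{-1},
\qquad\text{where }\ \tr:=\prod_{\beta\in\Phi_+}\bar\kappa(z^\beta).
\end{equation}
Ordered products increase from left to right. We write $J_s,\Theta_s,\varrho_s$ when the index is $\alpha_s$.

Let $P^\vee\supset\Qv$ be a full lattice in $V$ on which all roots are integral. The affine Hecke algebra $\h$ of \cite{GG} has basis $T_uX^\mu$ $(u\in W,\ \mu\in P^\vee)$. Its relations are the braid relations, $X^\mu X^{\mu'}=X^{\mu+\mu'}$, and
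\[
T_s^2=1+\xi T_s,\qquad T_sf-s(f)T_s=\xi\,\frac{f-s(f)}{1-X^{-\alpha_s^\vee}}\qquad(f\in\Z[P^\vee]).
\]
Put $\overline T_u=(T_{u^{-1}})^{-1}$, and identify $X^{-\mu}$ with $z^\mu$. Extend coefficients to the field $\FF$ of rational functions in $v$ and the $X^\mu$. The intertwiners $\tau_s=T_s-\xi/(1-z^{\alpha_s})$ satisfy the braid relations, $\tau_sf=s(f)\tau_s$, and $\tau_s^2=\phi(z^{\alpha_s})$. The elements $\tau_u$ $(u\in W)$ form an $\FF$-basis; see for example \cite{H}.

Let $\epsilon(h)\in\FF$ be the coefficient of $\tau_e$ in $h$. Let $*$ be the anti-involution fixing all $T_s$ and $X^\mu$. The \emph{contravariant form} $\langle h,h'\rangle=\epsilon(h^*h')$ is $\FF$-bilinear for right multiplication. Define a translation invariant matrix $G$ by the expansions
\[
\langle\overline T_y,T_w\rangle=\sum_{\mu\in\Qv_+}G(yt_{-\mu},w)\,z^\mu\qquad(y,w\in W).
\]
We check in \S\ref{hecke} that these expansions exist and that $G$ is unitriangular.

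\begin{defi}\label{defR}
Put $r=\overline G^{\,-1}$. The \emph{periodic $R$-polynomials} are
\[
\rp_{y,w}(q)=v^{\ell(y,w)}(\tr r)(y,w)\qquad(y,w\in\Waf).
\]
\end{defi}

Proposition \ref{char} characterizes $r$ without reference to $\h$.

For $s\in S$, let $\sT_s^+[x]=[sx]+\xi[x]$ if $x<sx$, and $\sT_s^+[x]=[sx]$ otherwise. Define $\sT^-_s$ in the same way, with the condition $sx<x$.

\begin{defi}\label{inv}
A \emph{periodic involution} is a translation invariant unitriangular matrix $P$ with the following properties.
\begin{enumerate}
\item[(I1)] $v^{\ell(y,w)}P(y,w)$ is a polynomial in $q$ of degree at most $\ell(y,w)$. It equals $\rp_{y,w}(q)$ if $[y,w]$ is tame.
\item[(I2)] $P\sT^-_s=\sT^+_sP$ and $\Theta_s^{-1}P=\varrho_sP\Theta_s^{-1}\varrho_s$ for all $s\in S$.
\item[(I3)] $\overline PP=1$.
\end{enumerate}
\end{defi}

The equations in (I2) are the periodic forms of the left and right recursions for $R$-polynomials. The first one and (I3) say that the antilinear map $[w]\mapsto\sum_y(-1)^{\ell(y,w)}P(y,w)[y]$ is an involution, compatible with the bar involution of the Hecke algebra of $W$ acting by the $\sT_s^-$.

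\subsection{Main results}
Fix $w\in\Waf$ and generic $\lambda,\nu\in C$. Let $\prec_w$ be the lexicographic order on labels given by the pairs
\[
\left(\frac{a(o_w)}{\dot a(\lambda)},\ \frac{\dot a(\cl(w)^{-1}\nu)}{\dot a(\lambda)}\right).
\]
Let $P_w(y)$ be the set of paths $\Delta$ from $y$ to $w$ of the following form. First come $j\ge0$ translation edges, whose types increase strictly in some fixed total order on $\Phi_+$. Then come $k\ge0$ reflection edges, with labels $a_1\prec_w\dots\prec_wa_k$. Put $|\Delta|=j+k$ and $\deg\Delta=\frac12(\ell(y,w)-k)-j\ge0$.

\begin{theo}\label{A}
For every generalized Cartan matrix and all $y,w\in\Waf$,
\[
\rp_{y,w}(q)=\sum_{\Delta\in P_w(y)}q^{\deg\Delta}(q-1)^{|\Delta|}.
\]
\end{theo}

\begin{theo}\label{B}
Let $\prec$ be a convex order.
\begin{enumerate}
\item If $[y,w]$ is tame, then \eqref{NW} holds. Conversely, if \eqref{NW} holds on all subintervals of $[y,w]$ for both $\prec$ and $\succ$, then $[y,w]$ is tame.
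\item If $W$ is finite, all intervals are tame. If $W$ is infinite, then \eqref{NW} fails for some $y,w$.
\end{enumerate}
\end{theo}

\begin{theo}\label{C}
Put $P_0=\tr r$.
\begin{enumerate}
\item If $W$ is infinite, there is no power series $g$ in the $z^\mu$ such that $gP_0$ satisfies \textup{(I3)}.
\item For every $W$, there is a unique strictly triangular matrix $Y$ with $\phi(Y)=\overline P_0P_0$, and $P_0\,\kappa(Y)^{-1}$ is a periodic involution.
\end{enumerate}
\end{theo}

Now suppose that the type is affine, twisted or untwisted, with null root $\delta$. Put $V_0=\ker\delta$. A \emph{level-zero flat} $H$ is the intersection of $V_0$ with a wall. We shall see that $xW_H$ is exceptional exactly when $o_x\notin H$.

Take a convex order $\prec$ on $\Phi_+\cup\{\delta\}$, defined as before. An \emph{imaginary edge} along $H$ goes from $x_{i-2k}$ to $x_i$ in an exceptional coset of $W_H$, where $k\ge1$. It has type $\delta$. It is \emph{late} if $\delta\prec\dot a$ for the descents $a\in L_H$ of $x_i$, and \emph{early} otherwise. Put
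\[
d=\begin{cases}\frac12\ell(x_{i-2k},x_i)&\text{for a late edge},\\[2pt]
\frac12\ell(x_{i-2k},x_i)+k&\text{for an early edge}.\end{cases}
\]
Define $\widehat P^\prec(y,w)$ and the degree as in Definition \ref{NWpaths}, but allow any number of imaginary edges at the place of $\delta$. Their flats must increase strictly in some fixed total order.

\begin{theo}\label{D}
Assume that the type is affine.
\begin{enumerate}
\item $\rp_{y,w}(q)$ is the weighted sum over the paths in $\widehat P^\prec(y,w)$ that have no early edge. Here an imaginary edge has weight $-kq^{d-1}(q-1)^2$, and any other edge has weight $q^{d-1}(q-1)$.
\item The polynomials
\[
\rp^\dagger_{y,w}(q)=\sum_{\Delta\in\widehat P^\prec(y,w)}q^{\deg\Delta}(q-1)^{|\Delta|}
\]
do not depend on $\prec$, and $\bigl(v^{-\ell(y,w)}\rp^\dagger_{y,w}\bigr)$ is a periodic involution.
\end{enumerate}
\end{theo}

\begin{cor}
Let $P$ be the involution of Theorem \ref{C} or \ref{D}. There are unique $Q_{y,w}\in\Z[q]$ $(y\le w)$ with $Q_{w,w}=1$, with $\deg Q_{y,w}<\frac12\ell(y,w)$ for $y<w$, and with
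\[
q^{\ell(y,w)}\overline Q_{y,w}=\sum_{y\le x\le w}(-v)^{\ell(y,x)}\,\overline P(y,x)\,Q_{x,w}.
\]
\end{cor}
\begin{proof}
By (I1) and (I3), the polynomials $(-v)^{\ell(y,x)}\overline P(y,x)$ form a kernel in the sense of \cite[\S6]{St}. The $Q_{y,w}$ are its Kazhdan--Lusztig--Stanley polynomials.
\end{proof}

\begin{ex}
In type $A_1^{(1)}$, with simple roots $\alpha_1,\alpha_2$, let $y=s_2s_1t_{-\alpha_1^\vee-\alpha_2^\vee}$ and $w=e$. The interval is the chain $y\to s_2t_{-\alpha_2^\vee}\to e$, whose edges have types $\alpha_1$ and $\alpha_2$. The right-hand side of \eqref{NW} is $(q-1)^2$ if $\alpha_1\prec\alpha_2$, and $0$ if $\alpha_2\prec\alpha_1$. Theorem \ref{A} gives $\rp_{y,w}=0$. There is also one imaginary edge from $y$ to $w$. It is late in the first order and early in the second. The two orders give $\rp^\dagger_{y,w}=(q-1)^2+(q-1)$ and $\rp^\dagger_{y,w}=q(q-1)$, which agree.
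\end{ex}

\section{Products along routes}

\subsection{Local relations}
A \emph{route} is a piecewise linear curve $\gamma$ in $V$ with finitely many pieces. If $\gamma$ is generic, it crosses the walls one at a time. Let $\Pi_\gamma$ be the product of $R_a^{\pm1}$ over the crossings, with later crossings on the left. The exponent is $+1$ when $a$ passes from negative to positive. Walls through the initial point do not count as crossed there.

Call a label \emph{relevant} to an interval if it labels an edge inside the interval. The entries of $\Pi_\gamma$ on that interval involve only these finitely many labels. In a generic deformation of $\gamma$, the sequence of relevant crossings changes in only two ways. Either an adjacent pair $R_a^{\pm1}R_a^{\mp1}$ appears or disappears, or $\gamma$ passes through a flat.

\begin{lem}\label{loop}
The product along a small loop around a flat $Z$, formed with the labels in $L_Z$, is the identity on each coset of $W_Z$ that is not exceptional. It is also the identity on each tame interval.
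\end{lem}
\begin{proof}
Start the loop in the sector where all labels in $L_Z$ are negative. We must compare the products of the $R_a$ in the two angular orders. In cases (a) and (b) of \S\ref{order}, they agree by \eqref{dyer} for $W_Z$. A tame interval contains at most one edge of a given exceptional coset, and then the order of the factors is immaterial.
\end{proof}

For $p\in V$ on no wall, let $\sT^p_s[x]=[sx]+\xi[x]$ if $\alpha_s(xp)>0$, and $\sT^p_s[x]=[sx]$ otherwise. As $p$ tends to infinity in a direction in $\pm C$, the matrix $\sT^p_s$ tends entrywise to $\sT^\pm_s$.

\begin{lem}\label{inter}
If $\gamma$ runs from $p$ to $p'$, then $\Pi_\gamma\sT_s^p=\sT_s^{p'}\Pi_\gamma$.
\end{lem}
\begin{proof}
Each entry involves finitely many walls. So it suffices to treat one positive crossing of a wall $a$, with $p$ and $p'$ close to a generic point of that wall.

Suppose that $xa\ne\pm\alpha_s$. Then $a$ is a descent of $x$ if and only if it is a descent of $sx$. Also $\alpha_s$ has the same sign at $xp$, $xp'$, $xs_ap$ and $xs_ap'$. The identity on $[x]$ follows.

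It remains to treat the pairs $x$, $sx=xs_a$ with $xa=\alpha_s$. Here $R_a[x]=[x]$ and $R_a[sx]=[sx]+\xi[x]$. Both sides send $[x]$ to $[sx]+\xi[x]$, and $[sx]$ to $(1+\xi^2)[x]+\xi[sx]$.
\end{proof}

\subsection{Routes issuing from an element}
A route $\gamma:[0,\infty)\to V$ \emph{issues from $w$ toward $uC$} if $\gamma(0)=o_w$, its first direction lies in $\cl(w)^{-1}C$, all its directions lie in $\Tits$, and its last direction lies in $uC$.

\begin{lem}\label{homotopy}
For such a route, $\Pi_\gamma[w]$ depends only on $w$ and $u$.
\end{lem}
\begin{proof}
Record a route by the displacement vectors of its bounded pieces and by its last direction. For a fixed number of pieces, the admissible data form an open convex set. After subdivision, any two routes are therefore joined by a generic deformation. The conditions on the first and last directions prevent crossings from appearing at $t=0$ or $t=\infty$.

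Suppose that during the deformation the route passes through a flat $Z$ at a point $\zeta=\gamma(t_0)$ with $t_0>0$. Follow one term $[x]$ of the product applied to $[w]$, as $t$ grows from $0$ to $t_0$. The vector $\gamma(t)-o_x$ is initially zero. Between crossings, vectors of $\Tits$ are added to it. When $x$ is replaced by $xs_a$ at a crossing, the vector is replaced by its image under $s_{\dot a}$. Hence $\zeta-o_x\in\Tits$.

It follows that $a(o_x)=-\dot a(\zeta-o_x)<0$ for all but finitely many $a\in L_Z$. So $xW_Z$ is not exceptional, and Lemma \ref{loop} applies.
\end{proof}

Define a unitriangular matrix $\pi$ by $\pi[w]=\Pi_\gamma[w]$, where $\gamma$ issues from $w$ toward $C$.

\begin{lem}\label{pi}
\begin{enumerate}
\item $\pi(y,w)=\sum\xi^k$, summed over the paths $y\xrightarrow{a_1}\cdots\xrightarrow{a_k}w$ with $a_1\prec_w\dots\prec_wa_k$. All labels of such a path are descents of $w$.
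\item If $\gamma$ issues from $w$ toward $sC$, where $s\in S$, then $\Pi_\gamma[w]=(1-\xi J_s)\pi[w]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Go from $o_w$ to $p_w=o_w+\varepsilon\,\cl(w)^{-1}\nu$, with $\varepsilon>0$ small, and continue in the direction $\lambda$. Among the labels relevant to $[y,w]$, this route crosses exactly the descents of $w$. It crosses them positively, in decreasing $\prec_w$-order. The descents of $w$ form an initial section of $\prec_w$, and $a_k$ is one of them. So no other label can occur in an increasing path.

(2) Follow the same route until all relevant labels are positive, and then turn to the direction $s\lambda$. The only further relevant crossings are negative crossings of the walls $\alpha_s+n$. By \eqref{parallel}, they contribute $1-\xi J_s$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{Recursion relations}
Expanding $\tr$ and using Lemma \ref{pi}(1), we see that Theorem \ref{A} is the identity $r=\pi$. We prove it by showing that both matrices satisfy the following conditions.

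\begin{prop}\label{char}
At most one triangular matrix $M$ has the following properties.
\begin{enumerate}
\item[(P1)] If $\wt(y)=\wt(w)$, then $M(y,w)=v^{-\ell(y,w)}R_{\cl(y),\cl(w)}(q)$.
\item[(P2)] If $\wt(w)-\wt(y)$ is nonzero and antidominant, then $M(y,w)=0$.
\item[(P3)] $(1-\xi J_s)M=\varrho_sM(1-\xi J_s)\varrho_s$ for all $s\in S$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N\ne0$ be the difference of two such matrices. Choose $N(y,w)\ne0$ such that $\mu=\wt(w)-\wt(y)$ has minimal height and, subject to this, $\ell(y,w)$ is minimal. Then $((1-\xi J_s)N)(y,w)=N(y,w)\neq0$. By (P3), the $(ys,ws)$-entry of $N(1-\xi J_s)$ is nonzero.

Since $\wt(ws)-\wt(ys)=s\mu$, the matrix $N$ has a nonzero entry whose weight difference has height at most $\hgt(s\mu)$. By minimality, $\alpha_s(\mu)\le0$. This holds for all $s$, which contradicts (P1) or (P2).
\end{proof}

\subsection{The relations for $r$}\label{hecke}
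For a translation invariant matrix $M$ and $y,w\in W$, put $M_{y,w}=\sum_\mu M(yt_{-\mu},w)z^\mu$. Then $(\varrho_sM\varrho_s)_{y,w}=s(M_{ys,ws})$. From \eqref{J} and the definition of $\tau_s$ we obtain
\begin{equation}\label{tau}
T_w\tau_s=\sum_yT_y\,(1-\xi J_s)_{y,ws},\qquad
\overline T_y\tau_s=\sum_w\overline T_w\,(1-\xi J_s)_{ys,w}.
\end{equation}
Let $x=s_1\cdots s_k\in W$ be a reduced expression, and put $\beta_i=s_k\cdots s_{i+1}\alpha_{s_i}$. We have $\varrho_sJ_\beta\varrho_s=J_{s\beta}$ for $\beta\ne\alpha_s$. So \eqref{tau} and induction on $k$ give
\[
\tau_x=\sum_yT_yB_{y,x}=\sum_w\overline T_wB'_{x,w},
\]
where
\[
B_{y,x}=\bigl((1-\xi J_{\beta_k})\cdots(1-\xi J_{\beta_1})\bigr)_{y,x},\qquad
B'_{x,w}=\bigl((1-\xi J_{\beta_1})\cdots(1-\xi J_{\beta_k})\bigr)_{x,w}.
\]
These series define unitriangular matrices $B$ and $B'$. In both expansions of $\tau_x$, only elements below $x$ in the Bruhat order of $W$ occur, and $x$ has coefficient $1$.

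The $\tau_x$ are orthogonal, with $\langle\tau_x,\tau_x\rangle=\phi_x:=\prod_i\phi(z^{\beta_i})$. Therefore $G=B'^{-1}\,\mathrm{diag}(\phi_x)\,B^{-1}$. This shows that $G$ is well defined and unitriangular, and that
\begin{equation}\label{Ginv}
(G^{-1})_{y,w}=\sum_{x\in W}B_{y,x}\,\phi_x^{-1}B'_{x,w}.
\end{equation}

\emph{Proof of \textup{(P1)}.} At $z=0$, the matrix $B'$ is the identity, and $B$ expresses $\overline T_x$ in the basis $T_y$. Thus the constant term of $\overline{G^{-1}}$ is the matrix of normalized $R$-polynomials.

\emph{Proof of \textup{(P2)}.} The $x$-th term of \eqref{Ginv} is a power series in the $z^{\beta_i}$. Each of its exponents $\mu$ therefore satisfies $x\mu\in-\Qv_+$. An antidominant $\mu\in\Qv_+$ satisfies $x\mu\in\mu+\Qv_+$. Both hold only for $\mu=0$.

\emph{Proof of \textup{(P3)}.} By inversion and conjugation, it suffices to prove that
\begin{equation}\label{GF}
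G(1+\xi J_s)^{-1}=\varrho_s(1+\xi J_s)^{-1}G\varrho_s.
\end{equation}
Fix $y,w\in W$, and write $h=\overline T_y^{\,*}T_{ws}=\sum_xf_x\tau_x$ with $f_x\in\FF$. We have $(1+\xi J_s)^{-1}=\phi(z^{\alpha_s})^{-1}(1-\xi J_s)$. Hence \eqref{tau} gives
\[
\bigl(G(1+\xi J_s)^{-1}\bigr)_{y,w}=\epsilon(h\tau_s^{-1})=f_s,\qquad
\bigl((1+\xi J_s)^{-1}G\bigr)_{ys,ws}=\epsilon(\tau_s^{-1}h)=s(f_s).
\]
It remains to check that $s$ commutes with the series expansion of $f_s$.

Choose a dominant $\omega\in P^\vee$ with stabilizer $\{e,s\}$, and let $\mathsf X$ be right multiplication by $X^\omega$. Apply to $h$ the product of the operators $(X^\omega-X^{x\omega})^{-1}(\mathsf X-X^{x\omega})$ over all $x\notin\{e,s\}$ with $f_x\ne0$. The result is $f_e+f_s\tau_s$, in which $T_s$ has coefficient $f_s$. So $f_s$ is a Laurent polynomial divided by factors $1-z^{\omega-x\omega}$. Both $\omega-x\omega$ and its image $\omega-sx\omega$ under $s$ lie in $\Qv_+\setminus\{0\}$. This proves \eqref{GF}.

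We record one more relation. The identity $\langle\overline T_y,T_sT_w\rangle=\langle T_s\overline T_y,T_w\rangle$ says that $G\sT^-_s=\sT^+_sG$. Since $\overline{\sT^\pm_s}=\sT^\mp_s-\xi$, it follows that
\begin{equation}\label{left}
r\,\sT_s^-=\sT_s^+\,r.
\end{equation}

\subsection{The relations for $\pi$}
\emph{Proof of \textup{(P1)}.} If $\wt(y)=\wt(w)$, only labels vanishing at $o_w$ occur. On these labels $\prec_w$ is a reflection order, so \eqref{dyer} applies.

\emph{Proof of \textup{(P2)}.} Consider a nonempty path as in Lemma \ref{pi}(1). If $a_1(o_w)=0$, then all its labels vanish at $o_w$, and $\wt(y)=\wt(w)$. Otherwise $a_1(o_w)<0\le a_1(o_y)$. Then $\dot a_1(\wt(w)-\wt(y))>0$, so the weight difference is not antidominant.

\emph{Proof of \textup{(P3)}.} We use a reflection principle. Fix $y$ and $w$, and put $\alpha=\alpha_s$. Let $\gamma$ be a generic two-piece route from $w$, as in the proof of Lemma \ref{pi}(1). The labels $b$ with $\dot b=\alpha$ that it crosses are the descents of $w$ of this kind. Call them $b_1,b_2,\dots$, in order of crossing. They are all crossed positively.

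For a portion $\gamma'$ of $\gamma$, let $\Pi'_{\gamma'}$ be obtained from $\Pi_{\gamma'}$ by replacing each $R_{b_i}$ with $R_{b_i}-\xi\varrho_{b_i}$. We claim that, for every label $a$ with $\dot a=\alpha$,
\begin{equation}\label{mirror}
\varrho_a\,\Pi_{s_a\gamma'}\,\varrho_a=\Pi'_{\gamma'}.
\end{equation}
Indeed, if $\dot b\neq\alpha$, then $s_ab$ is a label and $\varrho_aD_{s_ab}\varrho_a=D_b$. If $\dot b=\alpha$, then $b'=-s_ab$ is a label, and $s_a\gamma'$ crosses it negatively. In this case $\varrho_aR_{b'}^{-1}\varrho_a=1-\xi(\varrho_b-D_b)=R_b-\xi\varrho_b$.

The route $s\gamma$ issues from $ws$ toward $sC$. By Lemma \ref{pi}(2) and \eqref{mirror},
\begin{equation}\label{one}
\bigl(\varrho_s(1-\xi J_s)\pi\varrho_s\bigr)(y,w)=\Pi'_\gamma(y,w).
\end{equation}
Cut $\gamma$ at a time after which $\gamma$ crosses no wall relevant to $[y,w]$, and $s\gamma$ crosses none relevant to $[ys,ws]$. Let $b_1,\dots,b_N$ be crossed before the cut. Let $\gamma_{<i}$ and $\gamma_{>i}$ be the portions before and after the crossing of $b_i$. Telescoping and \eqref{mirror} give
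\begin{equation}\label{two}
\Pi'_\gamma[w]=\Pi_\gamma[w]-\xi\sum_{i=1}^N\Pi_{\gamma_{>i}}\,\varrho_{b_i}\Pi'_{\gamma_{<i}}[w]
=\Pi_\gamma[w]-\xi\sum_{i=1}^N\Pi_{\gamma_{>i}}\Pi_{s_{b_i}\gamma_{<i}}[ws_{b_i}].
\end{equation}

The coefficient of $[y]$ here involves only finite sums. To see this, let $\hgt'$ be the height with the coefficient of $\alpha^\vee$ omitted. The finitely many operators attached to the $b_i$ preserve $\hgt'\circ\wt$. A step along any other descent either lowers $\hgt'\circ\wt$, or fixes $\wt$ and shortens $\cl$. Only finitely many positive coroots have a given value of $\hgt'$. So only finitely many elements occur before $\hgt'\circ\wt$ drops below its value at $y$.

Now $s_{b_i}\gamma_{<i}$, followed by $\gamma_{>i}$ and the discarded tail, is a route issuing from $ws_{b_i}$ toward $C$. It touches the wall $b_i$ without crossing it, and may be pushed slightly off that wall. By Lemma \ref{homotopy}, the coefficient of $[y]$ in the $i$-th summand of \eqref{two} is $\pi(y,ws_{b_i})$. Every $b_i$ with $y\le ws_{b_i}$ is relevant to $[y,w]$, and so has $i\le N$. Therefore
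\[
\Pi'_\gamma(y,w)=\bigl(\pi(1-\xi J_s)\bigr)(y,w).
\]
Together with \eqref{one}, this proves (P3). Proposition \ref{char} now gives $r=\pi$, and Theorem \ref{A} follows.

\section{Proofs of Theorems \ref{B} and \ref{C}}

\subsection{Proof of Theorem \ref{B}}\label{proofB}
Call a route $\R\to V$ \emph{complete} if its first and last directions lie in $C$. Fix an interval. We describe two complete routes for it.

The first is the line through $p_w$ in the direction $\lambda$. The relevant labels that it crosses before $p_w$ are ascents of $w$. So its product sends $[w]$ to $\pi[w]=r[w]$ on the interval.

For the second, let $\beta_1\prec\dots\prec\beta_k$ be the roots $\dot a$ of the relevant labels. Choose $p_j$ at which exactly $\beta_1,\dots,\beta_j$ are negative and the others are positive, with $p_k\in-C$ and $p_0\in C$. For large $N$, join $Np_k,Np_{k-1},\dots,Np_0$ by segments, and add two rays in the direction $\lambda$. The segment from $Np_j$ to $Np_{j-1}$ crosses exactly the relevant labels with $\dot a=\beta_j$. By \eqref{parallel}, the product along this route agrees on the interval with
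\[
\Pi^\prec:=\prod^\prec_\beta(1-\xi J_\beta)^{-1}.
\]

Any two complete routes are joined by a generic deformation. On a tame interval, Lemma \ref{loop} therefore gives $r=\Pi^\prec$. By \eqref{NWop}, this is \eqref{NW}.

For the converse, let $x_0\xrightarrow{a}x_1\xrightarrow{a'}x_2$ be consecutive elements of an exceptional coset of $W_Z$. The fixed set of $s_as_{a'}$ is $Z$. So any factorization of this element into two reflections takes place in $W_Z$, and the displayed path is the only two-edge path from $x_0$ to $x_2$. The label $a$ is an ascent of $x_2$. By Lemma \ref{pi}(1),
\begin{equation}\label{xi2}
\text{the coefficient of $\xi^2$ in $r(x_0,x_2)$ is $0$.}
\end{equation}
The same coefficient in $\Pi^\prec(x_0,x_2)$ is $1$ if $\dot a\prec\dot a'$. So on an interval containing $x_0$ and $x_2$, the matrix $r$ differs from $\Pi^\prec$ or from $\Pi^\succ$. Since $\tr$ is invertible on each interval, part (1) follows.

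If $W$ is finite, every $L_Z$ is finite, so all intervals are tame. Suppose that $W$ is infinite. Choose distinct $\beta,\beta'\in\Phi_+$ that are congruent modulo four times the root lattice. Then $\beta(\beta'^\vee)$ and $\beta'(\beta^\vee)$ are congruent to $2$ modulo $4$. Their product has absolute value at least $4$, so $W_Z$ is infinite for $Z=\ker\beta\cap\ker\beta'$.

The elements $x=t_{-\beta^\vee}$ and $xs_\beta$ have $o_x=\beta^\vee$ and $o_{xs_\beta}=-\beta^\vee$. At most one label in $L_Z$ vanishes at $\beta^\vee$. So their descent sets in $L_Z$ are complementary up to one element, and $xW_Z$ is exceptional. The labels of its consecutive edges alternate. Hence some consecutive triple has $\dot a\prec\dot a'$, and $r\ne\Pi^\prec$. This proves part (2).

\begin{rem}\label{finite}
Let $W$ be finite, with highest root $\theta$ and longest element $w_0$. Lemma \ref{inter} and its proof apply also to the affine simple root $1-\theta$. So $\rp$ satisfies Lusztig's recursion for all affine simple reflections. For $u<us_\beta$, equations \eqref{J} and \eqref{Theta} give
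\[
\Theta_\beta\bigl([us_\beta]-v[u]\bigr)=-v^{-1}\bigl([u]-v[us_\beta]\bigr).
\]
Apply this to the vectors $\sum_u(-v)^{\ell(uu')}[u]$, as $u'$ runs from $w_0$ to $e$ along the chain of a reflection order. We obtain
\[
\tr r\sum_{u\in W}(-v)^{\ell(uw_0)}[u]=(-v)^{-\ell(w_0)}\sum_{u\in W}(-v)^{\ell(u)}[u].
\]
This is Lusztig's normalization. Together with unitriangularity, the recursion and the normalization characterize his polynomials (\cite[Proposition 11.1]{L}; they are conditions (R1)--(R4) in \cite[\S2.3]{NW}). Thus Definition \ref{defR} extends Lusztig's definition, and Theorem \ref{B} contains Theorem \ref{NWthm}.
\end{rem}

\subsection{Proof of Theorem \ref{C}}
For (1), take $x_0,x_1,x_2$ as above. By \eqref{xi2}, the coefficient of $\xi^2$ in $(\bar rr)(x_0,x_2)$ is $-1$. If $gP_0$ satisfied (I3), then $\bar rr$ would be a power series in the $z^\mu$. This is impossible, because $\cl(x_0)\ne\cl(x_2)$.

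For (2), put $F=\overline P_0P_0=\prod_\beta\phi(z^\beta)\cdot\bar rr$. By Lemma \ref{pi}(1), the entries of $r$ lie in $\Z[\xi]$, and $r\equiv1+\xi\sum_aD_a\pmod{\xi^2}$. Hence $F=1-\xi^2N$ with $N$ strictly triangular. The entry $N(y,w)$ is a polynomial in $\xi$ of degree at most $\ell(y,w)-2$, and it has the parity of $\ell(y,w)$.

The equation $\phi(Y)=F$ says that $Y/(1-Y)^2=N$. Its unique solution is a power series in $N$ with integer coefficients. So $Y$ has the same degree and parity properties as $N$. Put
\[
K=\kappa(Y)^{-1}=1+(q-1)\sum_{k\ge1}q^{k-1}Y^k,\qquad P=P_0K.
\]
On a tame interval, $P_0$ equals the product \eqref{NWop} for both $\prec$ and $\succ$. By \eqref{Theta}, $F=1$ there, and so $K=1$ there. This proves (I1).

From $P_0F=\overline FP_0$ we get $P_0Y=\overline YP_0$. Hence
\[
\overline PP=\overline P_0\,\bar\kappa(\overline Y)^{-1}P_0\,\kappa(Y)^{-1}=F\,\phi(Y)^{-1}=1,
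\]
which is (I3).

By \eqref{left} and (P3), the matrix $P_0$ satisfies (I2). The first equation and its conjugate show that $F$ commutes with $\sT^-_s$. Hence $K$ does too, and $P$ satisfies the first equation.

For the second, put $E=\Theta_s^{-1}P_0$ and $E'=P_0\Theta_s^{-1}=\varrho_sE\varrho_s$. Then $F=\overline{E'}E$, and so
\[
\varrho_sF\varrho_s=\overline EE'=\Theta_sF\Theta_s^{-1}.
\]
The same relation holds for $K$. Therefore $\varrho_s\Theta_s^{-1}P\varrho_s=E'\Theta_sK\Theta_s^{-1}=P\Theta_s^{-1}$. This completes the proof.

\section{The affine case}

\subsection{Level-zero flats}
Assume that the type is affine, and let $c$ be the canonical central element. Then $\Tits=\{\delta>0\}$, all the points $o_x$ lie in $V_0$, and all labels are constant in the direction $c$. There are finitely many real roots modulo $\Z\delta$. So the level-zero flats form a locally finite arrangement of hyperplanes in $V_0$.

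If $L_Z$ is infinite, it contains two labels whose roots differ by a nonzero multiple of $\delta$. Then $\delta$ is constant on $Z$. If this constant is nonzero, then $Z-o_x\subset\pm\Tits$ for all $x$, and $W_Z$ has no exceptional coset. Thus exceptional cosets occur only for level-zero flats.

Let $H$ be such a flat. If $a\in L_H$, then $a+k\delta$ and $-a+k\delta$ lie in $L_H$ for infinitely many $k$. Each half of $L_H$ consists of the labels that are positive on one side of $H$ in $V_0$. So $xW_H$ is exceptional if $o_x\notin H$, and is of kind (a) if $o_x\in H$. Of any two labels in the same half, one is a positive combination of the other and $\delta$. Hence their roots lie on the same side of $\delta$ in a convex order, and the notion of a late edge is well defined.

Let $\Gamma\subset\Waf$ be the subgroup acting trivially on $V_0/\R c$. It is the product of the translation subgroup of $W$ and the central group $\{t_{kc}\}$, so it is abelian \cite[\S6.5]{Kac}. It contains the rotations in every $W_H$.

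Define $\sY_H[x_i]=[x_{i-2}]$ on exceptional cosets, and $\sY_H[x]=0$ if $o_x\in H$. In the first case, $\sY_H$ multiplies $x$ on the right by that generating rotation of $W_H$ which lowers $\wt(x)$ by a positive multiple of $c$. This description shows that the $\sY_H$ commute with one another and with left multiplication by $W$. It also shows that $\varrho_a\sY_H\varrho_a=\sY_{s_aH}$ for every label $a$.

Fix a series $h\in1+Y\,\Z[v^{\pm1}][[Y]]$. For generic $p\in V_0$, define
\[
g_p[x]=\prod_Hh(\sY_H)\prod_{H\text{ separates }o_x\text{ from }p}\phi(\sY_H)\,[x].
\]
Since $\Gamma$ moves $p$ only in the direction $c$, the matrix $g_p$ commutes with $\sT^p_s$.

Let $\gamma$ be a complete route that meets $V_0$ only once, at $p$. Let $\gamma_-$ and $\gamma_+$ be its portions before and after $p$, and put
\[
E_\gamma=\Pi_{\gamma_+}\,g_p\,\Pi_{\gamma_-}.
\]
By Lemma \ref{inter},
\begin{equation}\label{Eleft}
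E_\gamma\sT^-_s=\sT^+_sE_\gamma.
\end{equation}

\begin{prop}\label{cross}
The matrix $E_\gamma$ does not depend on $\gamma$.
\end{prop}
\begin{proof}
By Lemma \ref{loop}, we may deform $\gamma_\pm$ freely in their open half-spaces. It remains to move $p$ across a level-zero flat $H$, at a generic point $p_H\in H$.

So we compare two small routes from $p_H-\varepsilon\lambda$ to $p_H+\varepsilon\lambda$, which cross $V_0$ on opposite sides of $H$. Only labels in $L_H$ need be considered. If $L^1$ is the half that is positive at $p$, then the route crosses $L^1$ before $p$ and $L^2$ after $p$. For the other route the halves are exchanged. Put $J^i=\sum_{a\in L^i}D_a$. All the operators involved preserve the condition $o_x\in H$, so we treat two cases.

\smallskip
\emph{Case 1: $o_x\notin H$.} Write $g_p=g'g''$, where $g''$ equals $\phi(\sY_H)$ on the side of $H$ away from $p$, and equals $1$ on the side of $p$. The factor $g'$ is the same for both routes. It commutes with $D_a$ for $a\in L_H$, because $s_a$ fixes $p_H$ and permutes the level-zero flats. We may therefore discard it.

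In this case $D_aD_{a'}=0$ for $a,a'$ in the same half. So the product along the first route is $(1+\xi J^2)g''(1+\xi J^1)$. On the side of $p$, we have $J^1=0$ and $g''=1$. On the other side, we have $J^2=0$ and $J^2J^1=\sY_H/(1-\sY_H)^2$, so that $g''+\xi^2J^2J^1=1$. Hence
\[
(1+\xi J^2)\,g''\,(1+\xi J^1)=1+\xi J^1+\xi J^2.
\]
The right-hand side is symmetric in the two halves, as required.

\smallskip
\emph{Case 2: $o_x\in H$.} Let $\varepsilon\to0$. By Lemma \ref{inter}, both products intertwine the limits of $\sT_s^{p_H-\varepsilon\lambda}$ and $\sT_s^{p_H+\varepsilon\lambda}$. So if they agree on $[x]$, they agree on $[sx]$. The set $Wx$ contains $xW_H$. We may therefore assume that $x$ has no descent in $L_H$. Then the half that is crossed first acts trivially on $[x]$. Moreover $g_p[x]$ is the same for both routes.

In a coset of kind (a), let $\sigma_n$ be the sum of the elements at distance $n$ from the minimal element, in the length function of $W_H$. We claim that $g_p[x]$ is a linear combination of such sums.

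It is a combination of the $[x\eta]$ with $\eta\in\Gamma$. Let $a\in L_H$. Since $s_a$ fixes $o_x$ and $p_H$, the coefficients are invariant under $\eta\mapsto\eta'=s_a\eta s_a$. The element $\eta$ preserves $H$, so $\eta'\in\eta W_H$. On the plane spanned by $L_H$, the element $\eta$ acts by a shear fixing $\delta$, and $\eta'$ acts by the inverse shear. They therefore shift the roots in $\pm L_H$ by $k$ and $-k$ places, for some $k$.

If $k\ne0$, then $x\eta$ and $x\eta'$ each have $|k|$ descents in $L_H$, lying in opposite halves. So $[x\eta]+[x\eta']=\sigma_{|k|}$. If $k=0$, then $\eta=\eta'$ and $[x\eta]=\sigma_0$. This proves the claim.

Suppose that $L^i$ is crossed after $p$. Its simple label is crossed last. After a step down along a label of $L^i$, all labels of $L^i$ farther from the simple one are ascents. As in \eqref{parallel}, the product over $L^i$ is therefore $(1-\xi J^i)^{-1}$. In the infinite dihedral group, deleting one letter from a reduced word of length $n$ gives each shorter element of the opposite parity exactly once. Hence
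\[
J^1\sigma_n=J^2\sigma_n=\sigma_{n-1}+\sigma_{n-3}+\cdots.
\]
So $(1-\xi J^1)^{-1}$ and $(1-\xi J^2)^{-1}$ agree on $g_p[x]$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
Write $E_h$ for the matrix $\tr E_\gamma$. We evaluate it on the second route of \S\ref{proofB}, now including $\delta$ among the $\beta_j$. This route meets $V_0$ once. At that point $p$, a relevant label $a$ is positive if and only if $\delta\prec\dot a$. The descents of $x$ in $L_H$ are negative at $o_x$. So $H$ separates $o_x$ from $p$ exactly when the imaginary edges along $H$ ending at $x$ are late. Therefore
\begin{equation}\label{Eh}
E_h=\prod^\prec_{\beta\prec\delta}\Theta_\beta\cdot g^\prec\cdot\prod^\prec_{\delta\prec\beta}\Theta_\beta,
\end{equation}
where $g^\prec$ applies $(h\phi)(\sY_H)$ for the late flats and $h(\sY_H)$ for the early ones. Here we used that $g^\prec$ is translation invariant. By Proposition \ref{cross}, the right-hand side of \eqref{Eh} does not depend on $\prec$.

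For (1), take $h=1$ and use the line through $p_w$. It meets $V_0$ before $p_w$, at a point $p$ so close to $o_w$ that no level-zero flat separates them. Thus $g_p[w]=[w]$, and $E_1=\tr r$. Now expand \eqref{Eh}, using $\phi(Y)=1-\xi^2\sum_{k\ge1}kY^k$.

For (2), take $h=\kappa^{-1}$. The late and early factors are
\[
\bar\kappa(Y)=1+q^{-1}(q-1)\sum_{k\ge1}Y^k,\qquad
\kappa(Y)^{-1}=1+(q-1)\sum_{k\ge1}q^{k-1}Y^k.
\]
So $E_h(y,w)=v^{-\ell(y,w)}\rp^\dagger_{y,w}$, and this is independent of $\prec$.

An edge from $x$ to $x'$ satisfies $1\le d\le\ell(x,x')$, and a tame interval contains no imaginary edge. With part (1), this gives (I1).

The first equation of (I2) is \eqref{Eleft}. For the second, choose $\prec$ with least element $\alpha_s$; an order by suitable ratios $\beta(p)/\beta(\lambda)$ will do. Apply $s$ to the other roots, and put $\alpha_s$ last. The result is a convex order $\prec'$. Conjugation by $\varrho_s$ sends $\Theta_\beta$ to $\Theta_{s\beta}$ for $\beta\ne\alpha_s$, and sends $g^\prec$ to $g^{\prec'}$. Comparing \eqref{Eh} for $\prec$ and $\prec'$ gives $\varrho_s\Theta_s^{-1}E_h\varrho_s=E_h\Theta_s^{-1}$.

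Finally, reversing the order exchanges late and early edges. So $\overline{g^\succ}g^\prec=1$. Compute $\overline E_h$ by \eqref{Eh} with the order $\succ$, and $E_h$ with the order $\prec$. By \eqref{Theta}, the factors of $\overline E_hE_h$ cancel in pairs. This proves (I3), and completes the proof of the theorem.

\end{document}
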